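# A short proof of the index–Betti number estimate in compact symmetric spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Theorem.** *Let $M^n$ be a compact semisimple Riemannian symmetric space whose isometry group has dimension $d$. Let $\Sigma$ be a closed connected immersed minimal hypersurface, one-sided or two-sided. Then*
$$b_1(\Sigma)\le \binom d2\operatorname{ind}(\Sigma)+2n-3 .$$
*In particular, if $\Sigma$ is unstable, then*
$$\operatorname{ind}(\Sigma)\ge \frac{2}{d(d-1)+2(2n-3)}\,b_1(\Sigma).$$

Closed embedded minimal hypersurfaces in positive Ricci curvature are connected [F]. So this contains the main theorem of Kajigaya and Kunikawa [KK, Theorem 1.1], with the same constant.

**Previous results.** Ros [R] and Savo [S] built test variations from harmonic forms. Ambrozio, Carlotto and Sharp [ACS1] used them to obtain linear bounds in rank one. Mendes and Radeschi [MR] proved $b_1\le\binom d2(\operatorname{ind}+\operatorname{nullity})$ in all compact symmetric spaces. They replaced the nullity term by a constant when $\Sigma$ has a point with distinct principal curvatures. The count $2n-3$ appears under that same hypothesis in the flat setting [L, ACS2]. The contribution of [KK] is to drop the hypothesis. More recent work treats complete hypersurfaces of Euclidean space [CG, LJ] and surfaces in three-manifolds [C]; it does not cover the theorem above.

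**What is new.** The test variations and the spectral counting are those of [MR]. The rest differs in three ways.

1. One identity (Lemma 1) replaces both the trace formula and the computation of the Jacobi operator in [KK, Propositions 4.2 and 5.2, Lemmas 5.4 and 5.7]. Its proof takes a few lines and uses no curvature computation, Bochner formula or Einstein condition.
2. The count $2n-3$ reduces to linear algebra at a point. We need neither the smooth simultaneous eigenframes of [KK, Appendix B] nor the transport system of [ACS2]. Sections 2 and 3 are a complete proof when some point has distinct principal curvatures.
3. Section 4 handles repeated principal curvatures. It is the longest part, and it fills a gap in [KK].

The gap is as follows. The proof of [KK, Proposition 5.5] diagonalizes the shape operator and $\nabla\omega$ in a frame that depends on the harmonic form $\omega$. It then compares different forms as if the frame were common to them. That argument is local, and the local statement is false. On the totally geodesic $S^1\times S^2\subset S^2\times S^2$, the gradient of every harmonic function on a disc in the second factor satisfies the relevant equations, (5) below. Proposition 2 supplies the common frame.

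We use only standard facts: the structure of symmetric spaces [H], the Gauss and Codazzi equations, the Hodge theorem, and the real-analyticity of minimal hypersurfaces and harmonic forms in analytic metrics [Mo].

## 2. One identity

Let $\mathfrak g$ be the Lie algebra of the isometry group, and let $\mathfrak g=\mathfrak k_p\oplus\mathfrak m_p$ be the Cartan decomposition at $p$. There is an invariant inner product on $\mathfrak g$ for which these splittings are orthogonal and $T_pM=\mathfrak m_p$ isometrically. The Killing field of $a\in\mathfrak g$ is the projection of $a$ to $\mathfrak m_p$.

Vector fields are thus $\mathfrak g$-valued functions, and $[\ ,\ ]$ always denotes the pointwise bracket in $\mathfrak g$. Parallel transport along $\exp(tX)p$ is $\operatorname{Ad}(\exp tX)$, so the ordinary derivative of a vector field is $\partial_XY=\bar\nabla_XY+[X,Y]$.

On $\Sigma$, let $\nu$ be a local unit normal, $S=-\bar\nabla\nu$ the shape operator, $\nabla$ the connection and $(e_i)$ an orthonormal frame. For tangent fields $X,W$,
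$$\partial_X\nu=[X,\nu]-SX,\qquad \partial_XW=[X,W]+\nabla_XW+\langle SW,X\rangle\nu. \tag{1}$$
By the Jacobi identity,
$$\partial_X[\nu,W]=[\nu,\nabla_XW]-[SX,W]+[X,[\nu,W]]. \tag{2}$$

We write normal fields as $\varphi\nu$, where $\varphi$ changes sign with $\nu$. This covers the one-sided case. The Jacobi operator is $J=\Delta+|S|^2+\operatorname{Ric}(\nu,\nu)$. Killing fields preserve minimality, so the $\mathfrak g$-valued function $\nu$ satisfies $J\nu=0$.

Call a tangent field $W$ *harmonic* if $B=\nabla W$ is symmetric and trace-free. These fields form a space of dimension $b_1(\Sigma)$.

**Lemma 1.** *If $W$ is harmonic and $a\in\mathfrak g$, then*
$$\Delta\langle W,a\rangle=2\operatorname{div}\big(\langle\nu,a\rangle SW\big), \tag{3}$$
*and, in $\Lambda^2\mathfrak g$,*
$$J(\nu\wedge W)=2\sum_i\big([e_i,\nu]-Se_i\big)\wedge\big([e_i,W]+Be_i\big). \tag{4}$$

*Proof.* Write the Killing field of $a$ as $Z+f\nu$, with $Z$ tangent and $f=\langle\nu,a\rangle$. The Killing equation says that the symmetric part of $\nabla Z$ is $fS$. Hence $\operatorname{div}Z=0$ and
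$$\nabla\langle W,a\rangle=\nabla\langle W,Z\rangle=(\nabla_ZW-\nabla_WZ)+2fSW .$$
The commutator of divergence-free fields is divergence-free, which gives (3).

Equivalently, $\Delta W=2\operatorname{div}(SW)\,\nu+2\partial_{SW}\nu$. Since $J\nu=0$,
$$J(\nu\wedge W)=2\,\nu\wedge\partial_{SW}\nu+2\sum_i\partial_{e_i}\nu\wedge\partial_{e_i}W.$$
Insert (1). The $\nu$-components of the $\partial_{e_i}W$ cancel the first term, and (4) remains. ∎

Let $\mathcal K$ be the space of harmonic fields with $J(\nu\wedge W)=0$. We claim that
$$b_1(\Sigma)\le\binom d2\operatorname{ind}(\Sigma)+\dim\mathcal K .$$
Impose on a harmonic field $W$ the $\binom d2\operatorname{ind}(\Sigma)$ linear conditions that each component $\varphi$ of $\nu\wedge W$, in an orthonormal basis of $\Lambda^2\mathfrak g$, be orthogonal to the negative eigenspaces of $-J$. Then $-\int\varphi J\varphi\ge0$, with equality only if $J\varphi=0$. Every factor in (4) is orthogonal to $\nu$, so
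$$\sum\varphi J\varphi=\langle J(\nu\wedge W),\nu\wedge W\rangle=0 .$$
Hence $W\in\mathcal K$, and the claim follows.

It remains to prove $\dim\mathcal K\le 2n-3$.

## 3. The dimension of $\mathcal K$

For $W\in\mathcal K$, the $\Lambda^2\mathfrak m_p$ and $\mathfrak k_p\otimes\mathfrak m_p$ components of (4) give (compare [MR, Lemma 16])
$$SB=BS,\qquad [\nu,BX]=[SX,W]\quad\text{for all }X\in T\Sigma. \tag{5}$$
By (2) and (5), $|[\nu,W]|$ is constant.

For $p\in\Sigma$ and a principal curvature $\lambda$ at $p$, put
$$\mathcal B_p=\{B(p): W\in\mathcal K,\ W(p)=0\},\qquad \mathcal N_p=\{W\in\mathcal K: W(p)=0,\ B(p)=0\},$$
$$D_\lambda=\{X\in T_p\Sigma: SX=\lambda X,\ [\nu,X]=0\},\qquad V_\lambda=\sum_{B\in\mathcal B_p}B\big(\ker(S-\lambda)\big).$$
By (5), $V_\lambda\subset D_\lambda$.

Using semicontinuity and analyticity, choose a nonempty connected open set $U\subset\Sigma$ on which $\nu$ is defined and the following hold:

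- Each principal curvature has constant multiplicity, and is either identically zero or nowhere zero.
- The spaces $D_\lambda$ and $\mathcal N_p$ have constant dimension.
- If $\nu$ is orthogonal to one of the finitely many ideals of $\mathfrak g$ at a point of $U$, then it is so on all of $\Sigma$.

**Proposition 2.** *At each $p\in U$, every $V_\lambda$ has dimension at most one. Hence a single orthonormal basis diagonalizes all of $\mathcal B_p$.*

This is trivial where the principal curvatures are distinct. The general case is proved in Section 4.

*Proof of the Theorem.* The elements of $\mathcal B_p$ are diagonal and trace-free, so $\dim\mathcal B_p\le n-2$. Therefore
$$\dim\mathcal K\le(n-1)+(n-2)+\dim\mathcal N_p,$$
and it suffices to show $\mathcal N_p=0$.

Let $p\mapsto W^p\in\mathcal N_p$ be a local section, and let $W'\in\mathcal K$ be its derivative with respect to $p$ in a direction $X$. Differentiating $W^p(p)=0$ and $B^p(p)=0$ gives
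$$W'(p)=0,\qquad B'(p)=-\nabla_XB^p .$$
Thus $\nabla_XB^p\in\mathcal B_p$ for every $X$.

Since $W^p(p)=0$, the Ricci identity shows that $\nabla B^p$ is totally symmetric at $p$. In the basis of Proposition 2 it is diagonal in its last two indices, so only entries with three equal indices can be nonzero. These vanish because it is trace-free.

Hence $W'\in\mathcal N_p$, so the subspace $\mathcal N_p$ is independent of $p\in U$. Its elements vanish on $U$, and by analyticity on $\Sigma$. ∎

## 4. Repeated principal curvatures: proof of Proposition 2

Fix $p\in U$ and $\lambda$, and write $D=D_\lambda$. We rule out two cases:

- **(I)** $\lambda\neq0$ and $V_\lambda$ contains orthonormal vectors $T_1,T_2$. Put $\zeta=T_1+iT_2$.
- **(II)** $\lambda\equiv0$ and $V_\lambda$ contains a unit vector $T_1$. Put $\zeta=T_1$.

The idea is to compute $S$ along the geodesic with velocity $\zeta$ and examine its poles. Steps 1 and 2 adapt the classical splitting-tensor calculus; see [DT].

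### Step 1. The distribution $D$

The kernel of $\operatorname{ad}_\nu$ is a subalgebra orthogonal to the image of $\operatorname{ad}_\nu$. This gives:

$(*)$ *If $X,Y$ commute with $\nu$ and $[\nu,Z]=c[X,Y]$, then both sides vanish.*

For a section $T$ of $D$, equation (2) gives
$$[\nu,\nabla_XT]=[SX,T]. \tag{6}$$
By $(*)$,
$$[\nu,\nabla_XT]=\mu[X,T]=0\qquad\text{for }X\in D_\mu. \tag{7}$$
Exchanging $\lambda$ and $\mu$, we see that $[D_\lambda,D_\mu]=0$ unless $\lambda=\mu=0$.

Write $R_{v,w}X=\bar R(X,v)w=-\operatorname{ad}_w\operatorname{ad}_vX$ for the curvature of $M$. This operator is symmetric when $[v,w]=0$. The Codazzi equation reads
$$(\nabla_TS)X-R_{T,\nu}X=(\nabla_XS)T=X(\lambda)T-(S-\lambda)\nabla_XT. \tag{8}$$
So the right side is a symmetric operator applied to $X$. For $X\in D$, this symmetry gives
$$X(\lambda)T-(S-\lambda)\nabla_XT=\langle X,T\rangle\nabla\lambda .$$
The two terms on the left are orthogonal. Both therefore vanish if $X\perp T$ or $\lambda\equiv0$, and then $\nabla_XT\in D$ by (7).

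Let $\pi$ be the projection onto the orthogonal complement $D^\perp$ of $D$ in $T\Sigma$. In both cases we conclude that $\lambda$ is constant along $D$, and that
$$\pi\nabla_XT=\langle X,T\rangle\eta\qquad(X,T\in D) \tag{9}$$
for a section $\eta$ of $D^\perp$. In particular $D$ is integrable. In case (II), $\eta=0$ and the leaves are totally geodesic in $M$.

At $p$, split $D^\perp=F\oplus N$ orthogonally, with $F=\bigoplus_{\mu\ne\lambda}D_\mu$. Then $N$ is $S$-invariant, and **no eigenvector of $S$ in $N$ commutes with $\nu$**.

Let $\mathfrak a$ be the real span of $\nu(p)$ and the chosen $T_j$. It is abelian. For $v,w\in\mathfrak a$, the operator $R_{v,w}$ kills $\nu$ and $F$. It kills $D$ in case (I), and it preserves $D$ in case (II), where the leaves are totally geodesic. Hence it preserves $N$.

### Step 2. The Riccati equations

For $T\in D$, define the tensor $C_TX=\pi\nabla_XT$ on $D^\perp$. In case (I), extend all the analytic data holomorphically to a complex neighbourhood of $p$. The metric is extended bilinearly, so $\langle\zeta,\zeta\rangle=0$.

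Extend $\zeta$ to a section $Z$ of $D$ with $\langle Z,Z\rangle$ constant. Do this first along a hypersurface transverse to $\zeta$, and then along the geodesics of the leaves. By (9), $\nabla_ZZ=0$. Since $\lambda\langle Z,Z\rangle=0$, we also have $\bar\nabla_ZZ=0$.

Let $\gamma(t)$ be the integral curve of $Z$ through $p$. Along it, take an orthonormal frame of $D^\perp$ that is parallel for $\pi\nabla$. We claim that the matrices of $C=C_Z$ and of $S|_{D^\perp}$ in this frame satisfy
$$C'=-C^2-R_{\zeta,\zeta},\qquad S'=-(S-\lambda)C+R_{\zeta,\nu}-\lambda tR_{\zeta,\zeta}, \tag{10}$$
where the curvature matrices are those at $p$.

By (9), each frame vector $X$ has $\bar\nabla_ZX=\nabla_ZX=-\langle X,\eta\rangle Z$. Also $\bar\nabla_Z\nu=-\lambda Z$, $[\nu,Z]=0$ and $\bar\nabla\bar R=0$. So the matrix of $R_{Z,Z}$ is constant, and that of $R_{Z,\nu}$ has derivative $-\lambda R_{\zeta,\zeta}$. The second equation in (10) is now (8).

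For the first, note that the $D$-component of $\nabla_XZ$ is orthogonal to $Z$. By (9),
$$\pi R^\Sigma(X,Z)Z=-\pi\nabla_Z\nabla_XZ-\pi\nabla_{\nabla_XZ}Z=-(C'+C^2)X .$$
By the Gauss equation the left side is $\pi R_{Z,Z}X$, since $\langle SZ,Z\rangle=\langle SZ,X\rangle=0$.

### Step 3. The initial values

For $T\in V_\lambda$, let $L_T:N\to N$ be $C_T$ followed by the projection onto $N$.

**Claim.** *$C_T$ preserves $F$, and $L_T$ is symmetric and commutes with $S$.*

By linearity we may assume $BT=T$ at $p$, where $B=\nabla W$, $W\in\mathcal K$ and $W(p)=0$. Then $[\nu,W]\equiv0$, because its norm is constant. By (5) and $(*)$, $B$ preserves $D$ near $p$. So for $X,Y\in D^\perp$ at $p$,
$$\langle(\nabla_XB)T,Y\rangle=\langle(C_{BT}-BC_T)X,Y\rangle=\langle(1-B)C_TX,Y\rangle .$$
The tensor $\nabla B$ is totally symmetric at $p$, so $(1-B)C_T$ is symmetric. By (8), so is $(S-\lambda)C_T$.

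The operator $B(p)$ kills $N$, since its image lies in $D\oplus F$. Choose an orthonormal basis $(f_i)$ adapted to $F\oplus N$, with $Sf_i=s_if_i$ and $Bf_i=b_if_i$. For $c_{ij}=\langle C_Tf_j,f_i\rangle$, the two symmetries say
$$c_{ij}\,(s_i-\lambda,\ 1-b_i)=c_{ji}\,(s_j-\lambda,\ 1-b_j)\quad\text{in }\mathbb R^2 .$$
If $f_i,f_j\in N$, then $b_i=b_j=0$. Hence $c_{ij}=c_{ji}$ and $(s_i-s_j)c_{ij}=0$, which proves the assertions about $L_T$.

If $f_j\in F$, $f_i\in N$ and $c_{ij}\neq0$, then $b_j\ne1$ and $s_i-\lambda=(s_j-\lambda)/(1-b_j)$. So the $N$-component of $C_Tf_j$ lies in a single eigenspace of $S$. It commutes with $\nu$ by (7), so it is zero. This proves the Claim.

Put $L_\nu=-S|_N$ and extend linearly to $L_v$ for $v\in\mathfrak a$. On the $s$-eigenspace of $S|_N$, equation (6) gives $\operatorname{ad}_\nu L_v=-s\operatorname{ad}_v$. Hence on that eigenspace
$$\operatorname{ad}_\nu^2L_vL_w=s^2\operatorname{ad}_v\operatorname{ad}_w .$$
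The right side is symmetric in $v,w$, and $\operatorname{ad}_\nu^2$ is injective there. So the $L_v$ commute.

A joint eigenvector $f$, with $L_vf=\beta(v)f$, satisfies $\beta(v)[\nu,f]=\beta(\nu)[v,f]$. If $\beta\neq0$, it follows that $\beta(\nu)\ne0$, and that $f$ commutes with $\ker\beta$.

The $\operatorname{ad}_v$ are commuting skew operators. So the $R_{v,w}$ are also simultaneously diagonalizable on $N$, with eigenvalues $\alpha(v)\alpha(w)$ for some $\alpha\in\mathfrak a^*$. If $\alpha$ and $\beta$ are linearly independent, their eigenspaces are orthogonal: apply $R_{v,v}$ with $\beta(v)=0\neq\alpha(v)$.

For each line in $\mathfrak a^*$, add up the eigenspaces of both kinds whose nonzero weights lie on that line. These sums are mutually orthogonal, and all $L_v$ and $R_{v,w}$ vanish on the remaining orthogonal complement. We obtain an invariant orthogonal splitting $N=\bigoplus N_j$ such that
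$$L_v=\ell_j(v)L_j,\qquad R_{v,w}=\ell_j(v)\ell_j(w)R_j\qquad\text{on }N_j. \tag{11}$$
Here $\ell_j\in\mathfrak a^*$, the operators $L_j,R_j$ are real symmetric, and $R_j\ge0$.

### Step 4. The solution

Let $A_j(s)$ solve
$$A_j'=-A_j^2-R_j,\qquad A_j(0)=L_j .$$
Then $A_j=Y_j'Y_j^{-1}$, where $Y_j$ is the entire solution of $Y_j''=-R_jY_j$ with $Y_j(0)=1$ and $Y_j'(0)=L_j$. Thus
$$h_j:=\operatorname{tr}A_j=(\det Y_j)'/\det Y_j$$
is meromorphic on $\mathbb C$. Its poles are simple, with positive integer residues.

If $R_j\neq0$, then $h_j$ has infinitely many real poles. Indeed, $A_j$ is real symmetric on the real axis, so
$$h_j'\le-h_j^2/\dim N_j-\operatorname{tr}R_j,$$
and this inequality has no solution on a half-line.

The coefficients and initial values in (10) preserve $F$. So the solution is block triangular, and its diagonal blocks solve the same equations. On $F$ the curvature terms vanish, and
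$$C=C(0)\,(1+tC(0))^{-1},\qquad S-\lambda=(S(0)-\lambda)(1+tC(0))^{-1}$$
are rational in $t$. On $N_j$, substitution using (11) shows that the solution is
$$C=\ell_j(\zeta)\,A_j\big(\ell_j(\zeta)t\big),\qquad S=\big(\lambda t\,\ell_j(\zeta)-\ell_j(\nu)\big)\,A_j\big(\ell_j(\zeta)t\big).$$

### Step 5. The contradiction

**Case (I).** Since $\operatorname{tr}S=0$ on $T\Sigma$, the function
$$\sum_j\big(\lambda t\,\ell_j(\zeta)-\ell_j(\nu)\big)\,h_j\big(\ell_j(\zeta)t\big)$$
is rational. Terms with $\ell_j(\zeta)=0$ are constant; discard them.

We have $\operatorname{tr}R_{T_1,T_1}=\operatorname{Ric}(T_1,T_1)>0$, and $R_{T_1,T_1}$ kills $\mathbb R\nu\oplus D\oplus F$. So some remaining term has $R_j\neq0$, and it has poles $t$ of arbitrarily large modulus. At such a point the residue of the sum is
$$\sum_jk_j\Big(\lambda t-\frac{\ell_j(\nu)}{\ell_j(\zeta)}\Big),$$
with integers $k_j\ge0$, not all zero. Since $\lambda\ne0$, this is nonzero for large $|t|$. A rational function has only finitely many poles, so case (I) is impossible.

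**Case (II).** Now $\gamma$ extends to a complete real geodesic of $\Sigma$, and $|S|^2(\gamma(t))$ is analytic on $\mathbb R$. Near $0$, and hence everywhere, it equals a rational function plus
$$\sum_j\ell_j(\nu)^2\,\big|A_j(\ell_j(\zeta)t)\big|^2 .$$
These terms are nonnegative, so their real poles cannot cancel. Therefore $\ell_j(\nu)\ell_j(\zeta)R_j=0$ for all $j$. Thus $R_{\nu,\zeta}$ vanishes on $N$, and so on all of $\mathfrak m_p$.

It follows that $\zeta$ commutes with $[\nu,\mathfrak g]=[\nu,\mathfrak m_p]+[\nu,[\nu,\mathfrak m_p]]$. The subalgebra $\mathfrak g_1$ generated by $[\nu,\mathfrak g]$ is an ideal, because $\mathfrak g=\ker\operatorname{ad}_\nu+[\nu,\mathfrak g]$ normalizes it.

Now $\zeta$ centralizes $\mathfrak g_1$, and $\nu(p)$ centralizes the complementary ideal $\mathfrak g_2=\mathfrak g_1^\perp\subset\ker\operatorname{ad}_\nu$. By semisimplicity, $\zeta\in\mathfrak g_2$ and $\nu(p)\perp\mathfrak g_2$. By the choice of $U$, we have $\nu\perp\mathfrak g_2$ on all of $\Sigma$.

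Apply (3) with the constant vector $a=\zeta$. For every $W\in\mathcal K$, the function $\langle W,\zeta\rangle$ is harmonic on the closed manifold $\Sigma$, hence constant. If $W(p)=0$, differentiating at $p$ and using (1) gives $\langle BX,\zeta\rangle=0$ for all $X$. So $\zeta\perp V_\lambda$, which contradicts $0\ne\zeta\in V_\lambda$.

This proves Proposition 2, and with it the Theorem. ∎

**Remark.** The proof shows $V_0=0$, so $\mathbb R\nu\oplus\bigoplus_\lambda V_\lambda$ is abelian. If $M$ has rank $r$, then $\dim\mathcal B_p\le\max(r-2,0)$. The term $2n-3$ in the Theorem can therefore be replaced by $n-1+\max(r-2,0)$.
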